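# Systems of ergodic BSDEs with a weakly dissipative factor and an arbitrary transition rate matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the solvability of the quadratic ergodic BSDE systems of Hu, Liang and Tang. No relation between the mean reversion of the factor and the size of the drivers is needed, and the transition rate matrix is arbitrary. A Markovian solution of subquadratic growth exists exactly when the closed classes of regimes share one ergodic constant and all other classes have smaller ones. We describe all such solutions. As applications, we characterize the existence of regime switching forward performance processes with bounded volatility, and we find the large time behavior of the associated PDE systems, in which logarithmic terms appear.

## 1. Introduction

This paper studies the ergodic BSDE system

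$$d\mathcal Y^i_t=-f^i(V_t,\mathcal Z^i_t)\,dt-\sum_{k\in I}q^{ik}\big(e^{\mathcal Y^k_t-\mathcal Y^i_t}-1\big)dt+\lambda\,dt+(\mathcal Z^i_t)^{tr}dW_t,\tag{1.1}$$

for $t\ge0$ and $i\in I=\{1,\dots,m\}$. Here $V$ is a factor diffusion, the drivers $f^i$ may grow quadratically in $z$, and the constant $\lambda$ is one of the unknowns. Hu, Liang and Tang [14] introduced (1.1) to represent forward performance processes in a market whose regimes switch at the rates $\mathcal Q=(q^{ik})$.

We begin by recalling their main result [14, Theorem 3.2]. Let the drivers satisfy Assumption 1 below, in which $C_v$ measures their dependence on the factor. Suppose also that

- **(A)** the drift of $V$ is dissipative, with a constant $C_\eta>C_v$;
- **(B)** $q^{ik}>0$ for all $i\ne k$.

Then (1.1) has a Markovian solution $(y^i(V),z^i(V),\lambda)$. It is unique, up to an additive constant in $y$, among solutions with $y^i$ of linear growth and with $z^i$ and $y^i-y^k$ bounded.

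Both hypotheses are retained in the recent extension [3] to other coupling functions. Hypothesis (A) excludes slowly reverting factors. Hypothesis (B) excludes markets that move only between neighboring regimes, as well as any irreversible change of regime.

Our first contribution is to remove (A) and to replace (B) by irreducibility (Theorem 3.2). Weak dissipativity, with any positive constant, suffices. Uniqueness holds among all Markovian solutions with $y^i(v)=o(|v|^2)$, and it fails for $O(|v|^2)$.

Our second and main contribution is to treat every rate matrix (Theorem 3.3). Each communicating class $J$ of regimes has an ergodic constant $\lambda_J$ of its own. We prove that (1.1) has a subquadratic Markovian solution if and only if, for some $\lambda$,

$$\lambda_J=\lambda\ \text{ for every closed class }J,\qquad \lambda_J<\lambda\ \text{ for every other class }J.\tag{1.2}$$

The solutions are then parametrized by one real number for each closed class. In particular, irreducibility is exactly the condition under which (1.1) is solvable for all drivers.

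Our third contribution is a necessary and sufficient condition for the existence of a Markovian forward performance process in power form with bounded volatility (Theorem 4.1).

Our last contribution concerns the solution $u$ of the associated PDE system (Theorem 5.1). For every $\mathcal Q$,

$$u^i(T,v)=\Lambda_iT+\nu_i\log T+O(1),$$

where $\Lambda_i$ and the integer $\nu_i$ are determined by the $\lambda_J$ and the graph of $\mathcal Q$. The remainder converges if $\nu_i=0$ or if the drivers are $C^1$ in $z$. An example shows that it may otherwise oscillate.

We now turn to earlier work. Ergodic BSDEs go back to [8]. Scalar equations with Lipschitz drivers were solved under weak dissipativity in [7, 13] and applied to large time behavior in [15]. Scalar quadratic equations were solved under (A) in [21], and Jackson and Liang [17] replaced (A) by a monotonicity condition on the driver. Irreducible elliptic systems with Hamiltonians of control type are studied in [1, 2]. We assume no convexity.

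Several of our tools are known. The gradient estimate uses the method of Ishii and Lions [16], the analytic form of coupling by reflection. See [5, 6, 22] for scalar equations in the whole space and [20] for periodic systems. The truncation and the linearization by Girsanov's theorem follow [14], and the mixing estimate follows Hairer and Mattingly [11].

For constant drivers, (1.2) is the classical criterion for a reducible nonnegative matrix to have a positive eigenvector [9, Chapter XIII], and $\nu_i$ corresponds to Rothblum's index [23]. There are versions for finite decision chains [24], tensors [12] and linear Markov semigroups [4]. The new step here is Lemma 3.5, which compares the nonlinear system, uniformly in time, with a triangular system of linear ODEs.

Section 2 treats the finite horizon system, and Section 3 solves the ergodic system. Sections 4 and 5 contain the two applications, and Section 6 concludes. Two auxiliary lemmas are proved in the appendices.

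## 2. System of finite horizon quadratic BSDEs

Let $W$ be a $d$-dimensional Brownian motion. We write $A^{tr}$ for the transpose of a matrix, $|A|$ for its operator norm, and $\langle v\rangle=\sqrt{1+|v|^2}$. The positive constants $C$ and $\gamma$ may change from line to line, but never depend on time or on $v$. The following assumptions are in force throughout.

**Assumption 1.** For all $i\in I$ and $v,\bar v,z,\bar z\in\mathbb R^d$,

(i) $|f^i(v,z)-f^i(\bar v,z)|\le C_v(1+|z|)|v-\bar v|$;

(ii) $|f^i(v,z)-f^i(v,\bar z)|\le C_z(1+|z|+|\bar z|)|z-\bar z|$;

(iii) $|f^i(v,0)|\le K_f$.

**Assumption 2.** We have $q^{ik}\ge0$ for $i\ne k$, and $\sum_kq^{ik}=0$ for every $i$.

**Assumption 3.** The factor $V=V^v$ solves $dV_t=\eta(V_t)dt+\kappa\,dW_t$ with $V_0=v$. The matrix $\kappa$ is invertible, $\eta$ is locally Lipschitz, and for some $C_\eta>0$ and $B_\eta\ge0$,

$$(\eta(v)-\eta(\bar v))^{tr}(v-\bar v)\le-C_\eta|v-\bar v|^2+B_\eta|v-\bar v|.$$

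The first two assumptions are those of [14]. The third allows bounded perturbations of a dissipative drift and does not involve $C_v$. (No regularity of $\eta$ is listed in [14], but the proofs there invoke results for Lipschitz coefficients.)

Write $i\to k$ if $i\ne k$ and $q^{ik}>0$. We say that $i$ *leads to* $j$ if there is a path of such edges, possibly empty, from $i$ to $j$. A *class* is a maximal set of regimes that all lead to one another. For distinct classes, $J\to J'$ means that some edge goes from $J$ to $J'$, and we then call $J'$ a *successor* of $J$. A class without successors is *closed*. The successor relation has no cycles, so we may argue by induction over the classes, starting from the closed ones.

Let $\mathcal L=\frac12\mathrm{Tr}(\kappa\kappa^{tr}\nabla^2)+\eta^{tr}\nabla$ and

$$\mathcal H^i[y]=\mathcal Ly^i+f^i(v,\kappa^{tr}\nabla y^i)+\sum_{k\in I}q^{ik}\big(e^{y^k-y^i}-1\big).$$

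We consider the system

$$\partial_tu^i=\mathcal H^i[u],\qquad u^i(0,\cdot)=h^i,\qquad i\in I.\tag{2.1}$$

Solutions are classical, that is, continuous for $t\ge0$ and $C^{1,2}$ for $t>0$. By Itô's formula, $u^i(T-t,V_t)$ and $\kappa^{tr}\nabla u^i(T-t,V_t)$ then solve the BSDE system (1.1) on $[0,T]$, with $\lambda=0$ and terminal values $h^i(V_T)$.

A family $h=(h^i)$ is called *$\ell$-regular*, where $\ell\ge1$, if every $h^i$ is $\ell$-Lipschitz and

$$h^k-h^i\le\ell\quad\text{whenever }i\to k.$$

It is *regular* if this holds for some $\ell$. Bounded Lipschitz families are regular. Within a class, the differences of an $\ell$-regular family are bounded by $m\ell$.

A family is *subquadratic* if it is $o(|v|^2)$ as $|v|\to\infty$, locally uniformly in time if it depends on time. A *weight* $\Gamma$ is either $\langle v\rangle$ or $e^{p\langle v\rangle}$ with $p>0$. We set $\|g\|_\Gamma=\sup_{i,v}|g^i(v)|/\Gamma(v)$, and omit the subscript when $\Gamma=\langle v\rangle$.

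**Theorem 2.1.** *Let $h$ be $\ell$-regular. Then (2.1) has a unique subquadratic solution $u$, and $u(t,\cdot)$ is $K$-regular for all $t\ge0$, for a constant $K=K(\ell)$. If $\bar u$ is the solution for another $\ell$-regular datum $\bar h$, then*

$$\|u(t)-\bar u(t)\|\le C(\ell)\,\|h-\bar h\|.\tag{2.2}$$

*Moreover, every subquadratic $C^2$ solution of $\mathcal H[y]=\lambda$ is $K(1)$-regular.*

### 2.1. A priori estimates

In this subsection, $u$ is either a subquadratic solution of (2.1) with $\ell$-regular datum, or $u=y+\lambda t$ with $y$ as in the last assertion of the theorem and $\ell=1$.

Both proofs maximize an auxiliary function over $t\in[0,T]$, the space variables and the regimes. In the first case this function is nonpositive at $t=0$, and in the second it does not depend on $t$. In either case its time derivative is nonnegative at a positive maximum. Put

$$F(p)=\sup\{|f^i(v,z)|:\ i\in I,\ v\in\mathbb R^d,\ |z|\le|\kappa|p\}<\infty.$$

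**Lemma 2.2.** *We have $|\nabla u^i|\le K_1$, where $K_1$ depends neither on $t$ nor on $\mathcal Q$.*

*Proof.* Let $\sigma^2$ be the smallest eigenvalue of $\kappa\kappa^{tr}$, and set

$$R=\frac{B_\eta+2F(2\ell)+1}{C_\eta},\qquad \beta=\frac{1+B_\eta+C_vR(1+|\kappa|)}{\sigma^2},\qquad \psi(r)=\ell\int_0^r\big(1+e^{\beta(R-s)}\big)ds.$$

If $|v-\bar v|=r$ and $|z|\le|\kappa|\psi'(r)$, then

$$2\sigma^2\psi''(r)+(B_\eta-C_\eta r)\psi'(r)+f^i(v,z)-f^i(\bar v,z)\le-1.\tag{2.3}$$

Indeed, for $r\ge R$ we have $\psi''<0$ and $\ell\le\psi'\le2\ell$, so the left side is at most $B_\eta-C_\eta R+2F(2\ell)=-1$. For $r\le R$ we have $\psi''\le-\beta\psi'/2$ and $\psi'\ge1$. By Assumption 1(i), the left side is then at most $\big(-\sigma^2\beta+B_\eta+C_vR(1+|\kappa|)\big)\psi'\le-1$.

We claim that $u^i(t,v)-u^i(t,\bar v)\le\psi(|v-\bar v|)$, which gives the lemma with $K_1=\psi'(0)$. If the claim fails, then for some $T$ and all small $\varepsilon>0$ the function

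$$u^i(t,v)-u^i(t,\bar v)-\psi(|v-\bar v|)-\varepsilon(|v|^2+|\bar v|^2)$$

has a positive maximum at some $(i,t,v,\bar v)$. There $r=|v-\bar v|>0$. With $\omega=(v-\bar v)/r$,

$$\nabla u^i(t,v)=\psi'(r)\omega+2\varepsilon v,\qquad \nabla u^i(t,\bar v)=\psi'(r)\omega-2\varepsilon\bar v.$$

Let $N=\nabla^2u^i(t,v)-\nabla^2u^i(t,\bar v)-4\varepsilon\,\mathrm{Id}$. Varying $(v,\bar v)$ in the directions $(\zeta,\zeta)$ gives $N\le0$. The direction $(\omega,-\omega)$ gives $\omega^{tr}N\omega\le4\psi''(r)$. Hence

$$\mathrm{Tr}(\kappa\kappa^{tr}N)\le\sigma^2\mathrm{Tr}N\le4\sigma^2\psi''(r).$$

Maximality in the regime gives $(u^k-u^i)(t,v)\le(u^k-u^i)(t,\bar v)$ for every $k$. So the coupling term at $v$ does not exceed the one at $\bar v$.

Subtract the equations at $v$ and $\bar v$, and use Assumptions 1(ii) and 3 together with (2.3). We obtain

$$0\le-1-2\varepsilon C_\eta(|v|^2+|\bar v|^2)+C\varepsilon(1+|v|+|\bar v|)+C\varepsilon^2(|v|^2+|\bar v|^2).$$

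For small $\varepsilon$ the right side is at most $-1+C\varepsilon<0$, a contradiction. ∎

**Lemma 2.3.** *We have $u^k-u^i\le K_2$ whenever $i\to k$, where $K_2$ does not depend on $t$.*

*Proof.* We may assume that there is an edge. Let $\underline q$ be the smallest positive rate and $\bar q=\max_i|q^{ii}|$. Choose $A\ge\ell$ with $\underline qe^A\ge2F(K_1)+2\bar q+1$. For $0\le n\le m$, put $\Delta_n=A(m-n)$ and $s_n=\Delta_1+\dots+\Delta_n$.

If $i$ leads to $j$, let $n(i,j)\le m-1$ be the length of a shortest path. We show that $u^j-u^i\le s_{n(i,j)}$, so that $K_2=Am^2$ will do. For the solution of (2.1) this holds at $t=0$, because $A\ge\ell$.

If the inequality fails, then for all small $\varepsilon$ the function

$$u^j(t,v)-u^i(t,v)-s_{n(i,j)}-\varepsilon|v|^2,$$

taken over the pairs such that $i$ leads to $j$, has a positive maximum. At this maximum $n=n(i,j)\ge1$.

Let $i\to k$ be the first edge of a shortest path to $j$. Comparison with the pair $(k,j)$ gives $u^k-u^i\ge\Delta_n$. If $j\to j'$, then $n(i,j')\le n+1$, and comparison with the pair $(i,j')$ gives $u^{j'}-u^j\le\Delta_{n+1}$. Since $\mathcal L|v|^2$ is bounded above,

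$$0\le\mathcal H^j[u]-\mathcal H^i[u]\le C\varepsilon+2F(K_1)+\bar qe^{\Delta_{n+1}}+\bar q-\underline qe^{\Delta_n}\le C\varepsilon-1.$$

This is impossible for small $\varepsilon$. ∎

### 2.2. The linearized system

Let $y,\bar y$ be $K$-regular $C^2$ families, and let $w=y-\bar y$. Then $\mathcal H[y]-\mathcal H[\bar y]=\mathcal Aw$, where

$$(\mathcal Aw)^i=\mathcal Lw^i+(b^i)^{tr}\kappa^{tr}\nabla w^i+\sum_{k:\,i\to k}a^{ik}(w^k-w^i),\tag{2.4}$$

$$a^{ik}=q^{ik}\int_0^1\exp\big(r(y^k-y^i)+(1-r)(\bar y^k-\bar y^i)\big)dr,\tag{2.5}$$

and $b^i$ is the usual difference quotient of $f^i(v,\cdot)$ between $\kappa^{tr}\nabla\bar y^i$ and $\kappa^{tr}\nabla y^i$. Both $|b^i|$ and $a^{ik}$ are bounded in terms of $K$. On edges within a class, $a^{ik}\ge q^{ik}e^{-mK}$.

More generally, let $\mathcal A_t$ be an operator of the form (2.4) on a finite directed graph $E$. Suppose that its coefficients are Borel functions of $(t,v)$ with $|b^i|\le M$ and $0<a^{ik}\le M$. The next lemma is proved in Appendix A.

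**Lemma 2.4.** *There are Markov kernels $P_{t,s}$, $0\le s\le t$, on $E\times\mathbb R^d$ with the following properties for every weight $\Gamma$. The constants depend on the coefficients $b,a$ only through $M$.*

*(i) We have $\|P_{t,s}g\|_\Gamma\le C\|g\|_\Gamma$. If $\partial_tw=\mathcal A_tw+S$, with $\nabla w$ bounded and $\|S(t)\|$ locally bounded in $t$, then*

$$w(t)=P_{t,0}w(0)+\int_0^tP_{t,s}S(s)\,ds.\tag{2.6}$$

*(ii) Suppose that $a^{ik}\ge M^{-1}e^{-M|v|}$ on every edge, and that every vertex leads to $i_0$. Then there are positive linear functionals $\mu_s$, independent of $\Gamma$, with $\mu_s(1)=1$ and*

$$\|P_{t,s}g-\mu_s(g)\|_\Gamma\le Ce^{-\gamma(t-s)}\|g\|_\Gamma,\tag{2.7}$$

$$\mu_s(\Gamma)\le C,\qquad \mu_s\big(\mathbf 1_{\{i_0\}\times\{|v|\le1\}}\big)\ge1/C.\tag{2.8}$$

In the setting of (ii), put $c(t)=\mu_0(w(0))+\int_0^t\mu_s(S(s))\,ds$. Then (2.6) and (2.7) give

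$$\|w(t)-c(t)\|_\Gamma\le Ce^{-\gamma t}\inf_{r\in\mathbb R}\|w(0)-r\|_\Gamma+C\int_0^te^{-\gamma(t-s)}\|S(s)\|_\Gamma\,ds.\tag{2.9}$$

### 2.3. Proof of Theorem 2.1

*Existence.* In $\mathcal H$, replace the argument $z$ of $f^i$ by its projection on the ball of radius $|\kappa|K_1$, and replace $e^x$ by $e^{\min(x,K_2)}$. The nonlinear terms are then bounded and Lipschitz.

By linear theory [19] and Schauder's fixed point theorem, the truncated system has a solution $u_n$ on the ball $\{|v|<n\}$ with initial and lateral data $h$. For $v_0\in\mathbb R^d$ and $\varepsilon>0$, the function $\mathcal L\sqrt{\varepsilon^2+|v-v_0|^2}$ is bounded above. The maximum principle therefore gives

$$|u_n^i(t,v)-h^i(v_0)|\le\ell\sqrt{\varepsilon^2+|v-v_0|^2}+C_{\varepsilon,v_0}t.$$

By interior estimates, a subsequence converges to a solution $u$ of the truncated system on $\mathbb R^d$. The displayed bound shows that $u$ has linear growth and attains its initial datum.

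The truncated drivers satisfy Assumption 1 with the same constants, and their bound $F$ is no larger. The truncated exponential is nondecreasing, lies below $e^x$, and equals $e^x$ for $x\le K_2$. Thus the proofs of Lemmas 2.2 and 2.3 apply with the same $K_1$ and $K_2$. The truncations are therefore inactive, and $u$ solves (2.1).

*Remaining assertions.* The two lemmas give the regularity statements, with $K=\max(K_1,K_2)$. The difference of two solutions satisfies $\partial_tw=\mathcal A_tw$. Lemma 2.4(i) then gives (2.2) and uniqueness. ∎

## 3. System of ergodic quadratic BSDEs

A *Markovian solution* of (1.1) is a triple $(y,z,\lambda)$, with $y^i$ and $z^i$ locally bounded Borel functions, such that $(y^i(V^v),z^i(V^v),\lambda)$ satisfies (1.1) for every $v$. We call it subquadratic if $y$ is. This includes the solutions considered in [14]. The following regularity statement is proved in Appendix B.

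**Lemma 3.1.** *If $(y,z,\lambda)$ is a Markovian solution, then $y\in C^2$, $z^i=\kappa^{tr}\nabla y^i$ a.e., and $\mathcal H[y]=\lambda$. Conversely, every $C^2$ solution of $\mathcal H[y]=\lambda$ defines a Markovian solution.*

We therefore denote solutions by $(y,\lambda)$. We first state the result for a single class.

**Theorem 3.2.** *Let $\mathcal Q$ be irreducible. Then (1.1) has a subquadratic Markovian solution. Among such solutions, $\lambda$ is unique and $y$ is unique up to one additive constant common to all regimes. The functions $z^i$ and $y^i-y^k$ are bounded.*

Now let $\mathcal Q$ be arbitrary. For a class $J$ and $i\in J$, define

$$\mathcal H_J^i[y]=\mathcal Ly^i+f^i(v,\kappa^{tr}\nabla y^i)+q^{ii}+\sum_{k\in J\setminus\{i\}}q^{ik}e^{y^k-y^i}.$$

This is the operator of an irreducible system on $J$, with drivers $f^i-\sum_{k\notin J}q^{ik}$. Fix a regime $i_J\in J$. By Theorem 3.2, there is a unique pair $((\phi^i)_{i\in J},\lambda_J)$, with $\phi$ regular on $J$, such that

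$$\mathcal H_J[\phi]=\lambda_J,\qquad \phi^{i_J}(0)=0.$$

We call $\lambda_J$ the *ergodic constant of $J$*. We can now state the main theorem.

**Theorem 3.3.** *The system (1.1) has a subquadratic Markovian solution if and only if (1.2) holds. In that case:*

*(i) Every such solution has the constant $\lambda$ of (1.2) and is regular. Its components $z^i$ are bounded by a constant independent of $\mathcal Q$.*

*(ii) For each choice of real numbers $r_J$, indexed by the closed classes, exactly one such solution satisfies $y^i=\phi^i+r_J$ for every closed $J$ and every $i\in J$. There are no other subquadratic Markovian solutions.*

**Corollary 3.4.** *Given $\mathcal Q$, the system (1.1) has a subquadratic Markovian solution for all drivers satisfying Assumption 1 if and only if $\mathcal Q$ is irreducible.*

*Proof.* If there are at least two classes, fix a closed one. Adding a large constant to the drivers of another class violates (1.2). The converse is Theorem 3.2. ∎

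**Remark 1.** Here are three examples with $d=\kappa=1$ and $\eta(v)=-v$.

(a) *The uniqueness class is sharp.* For $m=1$ and $f=z^2/2$, both $(y,\lambda)=(0,0)$ and $(v^2,1)$ are solutions.

(b) *Differences between classes may be unbounded.* Take $m=2$, $q^{12}=1$, $q^{21}=0$, $f^2=0$ and $f^1=1-\langle v\rangle^{-1}-\mathcal L\log\langle v\rangle$. Then $y=(\log\langle v\rangle,0)$ is a solution with $\lambda=0$.

(c) *Assumption 1(i) cannot be dropped.* Take $m=1$ and $f=a(v)(z^2+10)$, where $a$ is bounded and Lipschitz, $a=1$ on $[1,2]$, and $a=-1$ on $[-2,-1]$. If $\lambda\le0$, the derivative $p=y'$ of a solution satisfies $p'\le-(p^2+16)$ on $[1,2]$. If $\lambda\ge0$, it satisfies $p'\ge p^2+16$ on $[-2,-1]$. Either way $\arctan(p/4)$ changes by at least $4>\pi$, so there is no solution.

### 3.1. Proof of Theorem 3.2

*Existence.* Let $u$ solve (2.1) with $h=0$, and put $\hat u(t)=u(t)-u^1(t,0)$. By Theorem 2.1 and irreducibility, $\|\hat u(t)\|\le C$.

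For $\tau\ge0$, the function $w(t)=u(t+\tau)-u(t)$ satisfies $\partial_tw=\mathcal A_tw$. Lemma 2.4(ii) applies with $M$ independent of $\tau$. By (2.9), $w(t)$ lies within $Ce^{-\gamma t}$ of a constant in the norm $\|\cdot\|$. Consequently

$$\|\hat u(t+\tau)-\hat u(t)\|\le Ce^{-\gamma t},$$

and $\hat u(t)$ converges to a regular family $y$.

Let $\bar u$ solve (2.1) with datum $y$. By (2.2), $\bar u(s)=\lim_{t\to\infty}(u(t+s)-u^1(t,0))$. Hence $\bar u(s)=y+\bar u^1(s,0)$. It follows that $y\in C^2$ and that $\mathcal H^i[y](v)=\partial_s\bar u^1(s,0)$ is independent of $i$ and $v$. This constant is $\lambda$. The bounds on $z^i$ and $y^i-y^k$ follow from regularity.

*Uniqueness.* Two subquadratic solutions $(y,\lambda)$ and $(\bar y,\bar\lambda)$ are regular by Theorem 2.1. The function $w=y-\bar y+(\lambda-\bar\lambda)t$ solves $\partial_tw=\mathcal Aw$, so by (2.9) it converges to a constant. Thus $\lambda=\bar\lambda$ and $y-\bar y$ is constant. ∎

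**Remark 2.** The argument gives two further extensions.

(a) *Drivers of arbitrary growth.* Suppose that Assumption 1(ii) is weakened to Lipschitz continuity in $z$ on each ball, uniformly in $v$. Theorems 2.1, 3.2 and 3.3 then hold with "Lipschitz" in place of "subquadratic". The quadratic form of (ii) is used only for the $\varepsilon$-terms in Lemma 2.2. A local Lipschitz bound suffices there when $\nabla u$ is bounded or the driver is truncated.

(b) *Other couplings, as in [3].* Theorem 3.2 holds with $e^x-1$ replaced by any unbounded $g\in C^1(\mathbb R)$ with $g(0)=0$ and $g'>0$. After changing $y$ to $-y$ if necessary, $g(+\infty)=+\infty$. In Lemma 2.3, take $\Delta_m=0$ and choose $\Delta_{m-1},\dots,\Delta_1\ge\ell$ successively so that

$$\underline q\,g(\Delta_n)\ge2F(K_1)+1+\bar q\,g(\Delta_{n+1})-\bar q\,g(-\Delta_{n+1}-\dots-\Delta_m).$$

Since every regime $k'$ leads to $j$, maximality also gives $u^{k'}-u^i\ge s_n-s_m$, and the same contradiction follows. One then truncates the argument of $g$ at $\pm s_m$ and uses $g'$ in (2.5).

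### 3.2. Growth of the classes

Let $u$ solve (2.1) with an $\ell$-regular datum, and set $x_J(t)=\exp u^{i_J}(t,0)$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

**Lemma 3.5.** *For every class $J$ and all $t\ge0$,*

$$x_J(t)\asymp e^{\lambda_Jt}x_J(0)+\sum_{J':\,J\to J'}\int_0^te^{\lambda_J(t-s)}x_{J'}(s)\,ds.\tag{3.1}$$

*The constants depend on the initial datum only through $\ell$.*

*Proof.* On $J$, the function $w=u-\phi-\lambda_Jt$ satisfies

$$\partial_tw=\mathcal A_tw+S,\qquad S^i=\sum_{k\notin J}q^{ik}e^{u^k-u^i},\tag{3.2}$$

where $\mathcal A_t$ is the linearization of $\mathcal H_J$ between $\phi$ and $u(t)$. Lemma 2.4(ii) applies on the graph $J$, with any $i_0\in J$. Define

$$c_J(t)=\lambda_Jt+\mu_0(w(0))+\int_0^t\mu_s(S(s))\,ds.\tag{3.3}$$

By Theorem 2.1, $S$ is bounded, and $w(0)$ is within $C$ of a constant in the norm $\|\cdot\|$. Hence (2.9) gives $\|u(t)-\phi-c_J(t)\|\le C$ on $J$. In particular $e^{c_J}\asymp x_J$.

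For $i\in J$ and $k\in J'$, regularity gives

$$e^{-C\langle v\rangle}\frac{x_{J'}(t)}{x_J(t)}\le e^{(u^k-u^i)(t,v)}\le e^{C\langle v\rangle}\frac{x_{J'}(t)}{x_J(t)}.\tag{3.4}$$

Apply (2.8) with an exponential weight, and with $i_0$ the origin of an edge from $J$ to $J'$. This yields $\mu_t(S(t))\asymp\sum_{J\to J'}x_{J'}(t)/x_J(t)$. Therefore, for a.e. $t$,

$$\frac{d}{dt}e^{c_J}-\lambda_Je^{c_J}=e^{c_J}\mu_t(S(t))\asymp\sum_{J':\,J\to J'}x_{J'}(t).$$

Integrating gives (3.1). ∎

We define pairs $(\Lambda_J,\nu_J)$ by induction. For closed $J$, put $(\Lambda_J,\nu_J)=(\lambda_J,0)$. Otherwise, let $(\Lambda'_J,\nu'_J)$ be the lexicographic maximum of the pairs of the successors of $J$, and put

$$(\Lambda_J,\nu_J)=\begin{cases}(\lambda_J,0)&\text{if }\lambda_J>\Lambda'_J,\\ (\Lambda'_J,\nu'_J+1)&\text{if }\lambda_J=\Lambda'_J,\\ (\Lambda'_J,\nu'_J)&\text{if }\lambda_J<\Lambda'_J.\end{cases}\tag{3.5}$$

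Thus $\Lambda_J$ is the largest ergodic constant among the classes to which $J$ leads. The number $\nu_J+1$ is the largest number of classes with that constant on a single path from $J$. For $i\in J$, write $\Lambda_i=\Lambda_J$, $\nu_i=\nu_J$ and

$$g_i(t)=\Lambda_it+\nu_i\log(1+t).$$

By (3.5), condition (1.2) holds if and only if $(\Lambda_i,\nu_i)=(\lambda,0)$ for all $i$.

**Proposition 3.6.** *For every regular datum, $|u^i(t,v)-g_i(t)|\le C\langle v\rangle$.*

*Proof.* By regularity, it suffices to show that $x_J(t)\asymp(1+t)^{\nu_J}e^{\Lambda_Jt}$. For closed $J$ this is (3.1). Otherwise, the induction hypothesis and (3.1) give

$$x_J(t)\asymp e^{\lambda_Jt}\Big(1+\int_0^t(1+s)^{\nu'_J}e^{(\Lambda'_J-\lambda_J)s}ds\Big).$$

The three possible signs of $\Lambda'_J-\lambda_J$ give the three cases of (3.5). ∎

For a nonclosed class $J$, let $D_J$ be the set of regimes $k\notin J$ that receive an edge from $J$ and satisfy $(\Lambda_k,\nu_k)=(\Lambda'_J,\nu'_J)$. In the third case of (3.5), these regimes determine the behavior of $u$ on $J$.

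**Lemma 3.7.** *Let $J$ be nonclosed with $\lambda_J<\Lambda'_J$, and let $u,\bar u$ solve (2.1) with regular data. For $\tau\ge0$, put*

$$w^i(t)=(u^i-g_i)(t+\tau)-(\bar u^i-g_i)(t),\qquad i\in I,$$

$$\varrho^i[u](t)=-\frac{\nu_J}{1+t}+\sum_{k\notin J\cup D_J}q^{ik}e^{(u^k-u^i)(t)},\qquad i\in J.$$

*Then for every weight, with constants independent of $\tau$,*

$$\max_{i\in J}\|w^i(t)\|_\Gamma\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}\Big(\max_{k\in D_J}\|w^k(s)\|_\Gamma+\|\varrho[u](s+\tau)\|_\Gamma+\|\varrho[\bar u](s)\|_\Gamma\Big)ds.$$

*Proof.* We have $g_k=g_i$ for $i\in J$ and $k\in D_J$. Hence $\tilde u=u-g$ satisfies, for $i\in J$,

$$\partial_t\tilde u^i=\mathcal H^i_J[\tilde u]+\sum_{k\in D_J}q^{ik}e^{\tilde u^k-\tilde u^i}-\Lambda_J+\varrho^i[u].$$

Subtract the corresponding equation for $\bar u$, and linearize as in (2.5).

Adjoin to $J$ an absorbing vertex $\dagger$, with $w^\dagger=0$ and rates $a^{i\dagger}=\sum_{k\in D_J}a^{ik}$. On $J\cup\{\dagger\}$ we obtain $\partial_tw=\mathcal A_tw+S$, where $S^\dagger=0$ and

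$$S^i(t)=\sum_{k\in D_J}a^{ik}w^k(t)+\varrho^i[u](t+\tau)-\varrho^i[\bar u](t).$$

The rates are bounded above by Theorem 2.1. On every edge they are at least $C^{-1}e^{-C|v|}$, by Proposition 3.6. Every vertex leads to $\dagger$, so Lemma 2.4(ii) applies.

If a function vanishes on $\{\dagger\}\times\mathbb R^d$, then so does its image under $P_{t,s}$, and (2.7) shows that $\mu_s$ annihilates it. Thus $c\equiv0$ in (2.9). Finally, $\|w(0)\|_\Gamma\le C$ by Proposition 3.6. ∎

### 3.3. Proof of Theorem 3.3

*Necessity.* A subquadratic solution $(y,\lambda)$ is regular by Theorem 2.1, and $y+\lambda t$ solves (2.1). Proposition 3.6 forces $(\Lambda_i,\nu_i)=(\lambda,0)$ for all $i$, which is (1.2). Together with Lemma 2.2, this also proves (i).

*Sufficiency.* Assume (1.2), and let $u$ solve (2.1) with any regular datum. We claim that, for some regular family $y$,

$$\|u(t)-\lambda t-y\|\le Ce^{-\gamma t}.\tag{3.6}$$

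On a closed class, $S=0$ in (3.2), and the claim follows from (2.9).

On a nonclosed class $J$, we have $\lambda_J<\Lambda_J'=\lambda$ and $\nu_J=0$, and every edge leaving $J$ ends in $D_J$. Hence $\varrho[u]=0$. Lemma 3.7 with $\bar u=u$, together with the induction hypothesis, gives

$$\|u^i(t+\tau)-\lambda\tau-u^i(t)\|\le Ce^{-\gamma t},\qquad i\in J,$$

uniformly in $\tau$. This proves (3.6).

By (2.2) and (3.6), the solution of (2.1) with datum $y$ is $y+\lambda t$. Thus $y\in C^2$ and $\mathcal H[y]=\lambda$.

*The set of solutions.* Given $(r_J)$, put $h^i=\phi^i+r_J$ for $i$ in a closed class $J$. For every other regime, let $h^i$ be the pointwise maximum of all these functions. Then $h$ is regular. On a closed class $J$, (2.6) gives $u=\phi+r_J+\lambda t$. So the solution $y$ in (3.6) has the prescribed components.

Conversely, the restriction of any subquadratic solution to a closed class $J$ solves $\mathcal H_J[y]=\lambda$. By Theorem 3.2 it equals $\phi+r_J$ for some $r_J$.

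Finally, suppose that two solutions $y,\bar y$ agree on the closed classes. Apply Lemma 3.7 to $y+\lambda t$ and $\bar y+\lambda t$ with $\tau=0$. If the solutions agree on the successors of $J$, it gives $\|y^i-\bar y^i\|\le Ce^{-\gamma t}$ for $i\in J$ and all $t$. By induction, $y=\bar y$. ∎

## 4. Application to regime switching forward performance processes

We use the market of [14, Section 4]. Let $\alpha$ be a Markov chain with rate matrix $\mathcal Q$, independent of $W$. It is driven by Poisson processes whose compensated versions are denoted by $\tilde N^{ik}$. Wealth satisfies

$$dX_t=X_t\pi_t^{tr}\big(\theta^{\alpha_{t-}}(V_t)dt+dW_t\big),$$

where each $\theta^i$ is bounded and Lipschitz. Admissible strategies have the form $\pi_t=\pi_t^{\alpha_{t-}}$. Each $\pi^i$ is progressively measurable for the Brownian filtration, is locally square integrable, and takes values in a nonempty closed convex set $\Pi^i$.

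For $\delta\in(0,1)$, put

$$f^i(v,z;\pi)=\tfrac12\delta(\delta-1)|\pi|^2+\delta\pi^{tr}(\theta^i(v)+z)+\tfrac12|z|^2,\qquad f^i(v,z)=\max_{\pi\in\Pi^i}f^i(v,z;\pi).\tag{4.1}$$

The maximizer is $\pi^{i,*}(v,z)=\mathrm{Proj}_{\Pi^i}\big((z+\theta^i(v))/(1-\delta)\big)$. These drivers satisfy Assumption 1, and $\nabla_zf^i=z+\delta\pi^{i,*}$ is continuous.

We consider Markovian criteria in power form,

$$U^i(x,t)=\frac{x^\delta}{\delta}\exp u^i(-t,V_t),\qquad u^i\in C^{1,2}((-\infty,0]\times\mathbb R^d).\tag{4.2}$$

Such a criterion is a *forward performance process* if, for every initial regime and factor value, $U^{\alpha_t}(X_t,t)$ is a supermartingale for all admissible strategies and a martingale for one of them.

We say that it has *bounded volatility* if $u(t,\cdot)$ is regular with a constant independent of $t$. This means that the Brownian and jump integrands of $dU/U$, at fixed wealth, are bounded.

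**Theorem 4.1.** *Let the drivers be given by (4.1).*

*(i) Every subquadratic Markovian solution of (1.1) defines a forward performance process*

$$U^i(x,t)=\frac{x^\delta}{\delta}e^{y^i(V_t)-\lambda t},$$

*with optimal strategy $\pi^{i,*}(V_t,z^i(V_t))$ in regime $i$.*

*(ii) A forward performance process of the form (4.2) with bounded volatility exists if and only if*

$$\lambda_J<\lambda_{J^*}\quad\text{whenever }J^*\text{ is closed, }J\ne J^*\text{, and }J\text{ leads to }J^*.\tag{4.3}$$

*Proof. Step 1.* We show that a criterion (4.2) with bounded volatility is a forward performance process if and only if $\partial_tu=\mathcal H[u]$ on $(-\infty,0]\times\mathbb R^d$.

Write $U_t=U^{\alpha_t}(X_t,t)$, $i=\alpha_{t-}$ and $Z_t=\kappa^{tr}\nabla u^i(-t,V_t)$. As in [14], Itô's formula gives

$$\begin{aligned}\frac{dU_t}{U_{t-}}={}&\big[\mathcal H^i[u]-\partial_tu^i+f^i(V_t,Z_t;\pi_t)-f^i(V_t,Z_t)\big]dt\\&+(\delta\pi_t+Z_t)^{tr}dW_t+\sum_{k:\,i\to k}\big(e^{u^k-u^i}-1\big)d\tilde N^{ik}_t,\end{aligned}\tag{4.4}$$

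where $u$ and its derivatives are evaluated at $(-t,V_t)$.

If the PDE holds, then $U$ is a nonnegative local supermartingale, and hence a supermartingale. For $\pi^*$ the drift vanishes and all integrands are bounded, so $U$ is a martingale.

Conversely, the supermartingale property for $\pi^*$ gives $\mathcal H[u]\le\partial_tu$ along the process. The martingale property for some strategy gives the reverse inequality. The PDE follows by continuity, since the initial regime is arbitrary and $V_t$ has full support.

Taking $u=y+\lambda t$ proves (i).

*Step 2.* Suppose that such a solution $u$ exists. Lemma 3.5 applies from every initial time $t_0\le0$, with the same constants. For a closed class $J^*$ it gives $x_{J^*}(t)\asymp e^{\lambda_{J^*}t}$ for $t\le0$.

If $J\ne J^*$ leads to $J^*$, then some successor $J'$ of $J$ leads to $J^*$. Regularity gives $x_{J'}\ge x_{J^*}/C$. By (3.1),

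$$Cx_J(0)\ge\int_{t_0}^0e^{(\lambda_{J^*}-\lambda_J)s}ds\qquad\text{for all }t_0<0.$$

This forces (4.3).

*Step 3.* Assume (4.3). Let $u_n$ solve the PDE from time $-n$, with the constant data

$$h_n^i=\max\{-n\lambda_{J^*}:\ J^*\text{ is closed and }i\text{ leads to }J^*\}.$$

These data are $1$-regular. If $\lambda_J<\lambda_{J^*}$, then uniformly in $n$ and $t\ge-n$,

$$e^{\lambda_J(t+n)-\lambda_{J^*}n}+\int_{-n}^te^{\lambda_J(t-s)+\lambda_{J^*}s}ds\asymp e^{\lambda_{J^*}t}.$$

Induction in (3.1) therefore gives $\exp u_n^{i_J}(t,0)\asymp\sum_{J^*}e^{\lambda_{J^*}t}$, uniformly in $n$, where the sum runs over the closed classes to which $J$ leads.

Thus the $u_n$ are locally bounded and $K(1)$-regular, uniformly in $n$. By interior estimates, a subsequence converges to a $K(1)$-regular solution on $\mathbb R\times\mathbb R^d$. Step 1 completes the proof. ∎

For example, take two regimes, the second absorbing, with constant $\theta^i$ and $\Pi^i=\mathbb R^d$. Conditions (1.2) and (4.3) both become

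$$q^{12}>\frac{\delta}{2(1-\delta)}\big(|\theta^1|^2-|\theta^2|^2\big).$$

A regime with better investment opportunities must therefore be left sufficiently fast.

## 5. Application to the large time behavior of PDE systems

Our second application extends [14, Theorem 5.1] to every rate matrix. Even in the setting of that theorem, part (ii) below improves the error weight from $1+|v|^2$ to $1+|v|$.

**Theorem 5.1.** *Let $u$ solve (2.1) with a regular datum, and put*

$$\tilde u^i(T,v)=u^i(T,v)-\Lambda_iT-\nu_i\log(1+T).$$

*(i) We have $|\tilde u^i(T,v)|\le C(1+|v|)$ for all $T\ge0$.*

*(ii) If (1.2) holds, then there is a regular solution $(y,\lambda)$ of (1.1) such that*

$$|u^i(T,v)-\lambda T-y^i(v)|\le C(1+|v|)e^{-\gamma T}.$$

*(iii) For any $\mathcal Q$, if $\nu_i=0$, then $\tilde u^i(T,\cdot)$ converges exponentially fast, locally uniformly.*

*(iv) If all the functions $f^i(v,\cdot)$ are $C^1$, then $\tilde u^i(T,\cdot)$ converges locally uniformly for every $i$.*

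*Proof.* Parts (i) and (ii) are Proposition 3.6 and (3.6). We prove (iii) and (iv) by induction over the classes. By (i), we can fix an exponential weight $\Gamma$ such that $e^{u^k-u^i}\le C\Gamma e^{g_k-g_i}$ for all $i,k$. Also by (i), locally uniform convergence of $\tilde u^k$ implies convergence in $\|\cdot\|_\Gamma$.

*Case 1: $J$ is closed or $\lambda_J>\Lambda'_J$.* The source in (3.2) satisfies $\|S(t)\|_\Gamma\le Ce^{-\gamma t}$. By (3.3) and (2.9), $\tilde u$ converges exponentially fast on $J$ to $\phi$ plus a constant.

*Case 2: $\lambda_J<\Lambda'_J$.* Here $\|\varrho[u](t)\|_\Gamma\to0$. By induction, $\tilde u^k$ converges for $k\in D_J$. Lemma 3.7 with $\bar u=u$ then shows that $\tilde u^i(t)$ is Cauchy in $\|\cdot\|_\Gamma$ for $i\in J$.

If $\nu_J=0$, then the regimes in $D_J$ have $\nu_k=0$, and every other regime $k\notin J$ that receives an edge from $J$ has $\Lambda_k<\Lambda_J$. All terms in Lemma 3.7 then decay exponentially, and no differentiability is used. Cases 1 and 2 thus prove (iii).

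*Case 3: $\lambda_J=\Lambda'_J$.* Now the drivers are $C^1$ in $z$, and in (3.2) we choose

$$b^i=\int_0^1\nabla_zf^i\big(v,\kappa^{tr}(r\nabla u^i+(1-r)\nabla\phi^i)\big)dr.$$

We have $\|S(t)\|_\Gamma\le C/(1+t)$. Hence (2.9) gives $u(t)-c_J(t)\to\phi$ on $J$, locally uniformly. The function $\partial_tu-\mathcal Lu$ is bounded, so interior $C^{1+\beta}$ estimates also give $\nabla u(t)\to\nabla\phi$ locally uniformly.

The coefficients of $\mathcal A_t$ therefore converge, boundedly and pointwise, to

$$b^i_\infty=\nabla_zf^i(v,\kappa^{tr}\nabla\phi^i),\qquad a^{ik}_\infty=q^{ik}e^{\phi^k-\phi^i}.$$

Let $P^\infty$ and $\mu^\infty$ be the kernels and the functional of this limiting operator. Put $y^k=\lim\tilde u^k$ for $k\in D_J$, and

$$\Sigma^i=\sum_{k\in D_J}q^{ik}e^{y^k-\phi^i},\qquad i\in J.$$

For fixed $L$, the densities in Appendix A that define $P_{t+L,t}$ converge in probability as $t\to\infty$. They are bounded in $L^4$, so they converge in $L^2$. Since $\Sigma$ grows at most exponentially, $P_{t+L,t}\Sigma\to P^\infty_{L,0}\Sigma$ pointwise. Letting $L\to\infty$ in (2.7) gives $\mu_t(\Sigma)\to\mu^\infty(\Sigma)$. This limit is positive by (2.8).

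Set $\chi(t)=\exp(c_J(t)-g_{i_J}(t))$, which is bounded above and away from zero by (i). We have $e^{g_k-g_{i_J}}=1/(1+t)$ for $k\in D_J$. For the other regimes $k\notin J$ that receive an edge from $J$, this ratio is $o(1/t)$. Hence $(1+t)\chi(t)S(t)\to\Sigma$ locally uniformly. This family is bounded by $C\Gamma$, so it also converges in $\|\cdot\|_{\Gamma^2}$. Now (3.3) yields

$$(1+t)\chi'(t)=\mu^\infty(\Sigma)-\nu_J\chi(t)+o(1).$$

Since $\nu_J\ge1$, it follows that $\chi(t)\to\mu^\infty(\Sigma)/\nu_J$. We conclude that

$$\tilde u^i(t,\cdot)\to\phi^i+\log\frac{\mu^\infty(\Sigma)}{\nu_J},\qquad i\in J.\tag{5.1}$$

This proves (iv). ∎

The drivers (4.1) are $C^1$ in $z$. Take $h=0$, and use (4.4) with $u(T-t,\cdot)$. The maximal expected power utility at horizon $T$ is then $\frac{x^\delta}{\delta}e^{u^i(T,v)}$. By (iv), it is asymptotic to a positive multiple of $T^{\nu_i}e^{\Lambda_iT}$.

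Finally, the differentiability in (iv) cannot be omitted.

**Proposition 5.2.** *There are globally Lipschitz drivers satisfying Assumption 1, and bounded Lipschitz data, for which $\tilde u^1(T,0)$ has no limit.*

*Proof.* Take $d=\kappa=1$, $\eta(v)=-v$, $m=2$, $q^{12}=1$ and $q^{21}=0$. Let

$$f^1=1+\varphi(z),\qquad f^2=-\mathcal L\arctan v,\qquad h=(0,\arctan),$$

where $\varphi$ is Lipschitz and $\varphi(0)=0$. Both classes have ergodic constant $0$. Moreover $\phi^1=0$, $u^2=\arctan$ and $\nu_1=1$. Denote $\tilde u^1$ by $\tilde u_\varphi$.

If $\varphi\in C^1$ and $\varphi'(0)=\beta$, then $\mu^\infty$ is the Gaussian law with mean $\beta$ and variance $1/2$. By (5.1),

$$\tilde u_\varphi(T,0)\to L(\beta):=\log\mathbb E\big[e^{\arctan(\beta+G)}\big],\qquad G\sim N(0,\tfrac12).$$

Note that $L(0)<L(1)$.

Let $\beta_n$ alternate between $0$ and $1$. We construct functions $\varphi_n\in C^1$ with $\varphi_n(0)=0$, $0\le\varphi_n'\le1$ and $\varphi_n'(0)=\beta_n$, starting from $\varphi_1(z)=\beta_1z$ and $T_0=0$. Given $\varphi_n$, choose $T_n\ge T_{n-1}+1$ with

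$$|\tilde u_{\varphi_n}(T_n,0)-L(\beta_n)|\le1/n.$$

Then obtain $\varphi_{n+1}$ by changing $\varphi_n'$ only on $\{|z|\le2^{-n}/T_n\}$.

The limit $\varphi$ is $1$-Lipschitz, and $\sup|\varphi-\varphi_n|\le2^{1-n}/T_n$. By (2.6),

$$|\tilde u_\varphi(T_n,0)-\tilde u_{\varphi_n}(T_n,0)|\le2^{1-n}.$$

Hence both $L(0)$ and $L(1)$ are limit points of $\tilde u_\varphi(T,0)$. ∎

## 6. Conclusions

For a weakly dissipative factor, the solvability of the ergodic BSDE system (1.1) is decided by the graph of the rate matrix and the ergodic constants of its classes. The same data decide the existence of Markovian power forward performance processes with bounded volatility, and they give the linear and logarithmic terms in the large time expansion. As in [14], the factor volatility and the transition rates are constant. We have not obtained a rate of convergence when $\nu_i\ge1$.

## Appendix A. Proof of Lemma 2.4

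*The kernels.* Let $\alpha$ be a Markov chain on $E$, independent of $W$, that jumps along each edge at rate one. Denote the compensated driving Poisson processes by $\tilde N^{ik}$. For fixed $t$, let $D$ be the stochastic exponential of

$$\int_0^\cdot b^{\alpha_{r-}}(t-r,V_r)^{tr}dW_r+\sum_{i\to k}\int_0^\cdot\big(a^{ik}(t-r,V_r)-1\big)\mathbf 1_{\{\alpha_{r-}=i\}}d\tilde N^{ik}_r.$$

The integrands are bounded, so $D$ is a positive martingale whose positive moments are bounded in terms of $M$ and time. For a starting point $x=(i,v)$, define

$$P_{t,s}g(x)=\mathbb E_x\big[D_{t-s}\,g^{\alpha_{t-s}}(V_{t-s})\big].$$

The Markov property gives $P_{t,s}=P_{t,s'}P_{s',s}$ for $s\le s'\le t$. Under the measure $\mathbb Q$ with density $D$, the process $(\alpha,V)$ has generator $\mathcal A_{t-r}$ at time $r$.

Assumption 3 gives $\mathcal A_t\Gamma\le-C_\eta\Gamma+C$ for every weight. Hence

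$$P_{t,s}\Gamma\le e^{-C_\eta(t-s)}\Gamma+C.\tag{A.1}$$

Itô's formula for $w^{\alpha_r}(t-r,V_r)$ gives (2.6). This proves (i).

*A local lower bound.* Assume the hypotheses of (ii), and write $P=P_{s+1,s}$. Let $R\ge1$ and $|v|\le R$, and let $G$ be the event $\{\sup_{r\le1}|V_r|<R+1\}$. On $G$ the rates are bounded below, so $\mathbb E[D_1^{-1}\mathbf 1_G]\le C_R$. By the Cauchy–Schwarz inequality,

$$\mathbb P(G')^2\le C_R\,\mathbb Q(G')\qquad\text{for events }G'\subset G\text{ observed up to time }1.$$

The diffusion $V$, killed on leaving the ball of radius $R+1$, has a continuous and strictly positive transition density inside that ball. Also, $\mathbb P(\alpha_1=i_0)>0$ from every starting vertex. Therefore there is $\varepsilon_R>0$ such that

$$P(x,\{i_0\}\times A)\ge\varepsilon_R|A|^2\tag{A.2}$$

for $|v|\le R$ and Borel subsets $A$ of the unit ball, where $|A|$ is Lebesgue measure.

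Any Borel subset of $E\times\mathbb R^d$, or else its complement, contains a set $\{i_0\}\times A$ with $A$ filling at least half of the unit ball. So there is $\vartheta_R>0$ such that

$$d(x,x'):=\sup_B|P(x,B)-P(x',B)|\le1-\vartheta_R\qquad\text{for }|v|,|v'|\le R.$$

*Contraction.* We follow [11]. By (A.1), $P\Gamma\le\rho\Gamma+b_0$ with $\rho<1$ and $b_0>0$. Put $R_0=4b_0/(1-\rho)$, choose $R$ with $\{\Gamma\le R_0\}\subset\{|v|\le R\}$, and let $\beta=\vartheta_R/(2b_0)$. Writing $\varsigma=\Gamma(x)+\Gamma(x')$, define

$$[g]=\sup_{x,x'}\frac{|g(x)-g(x')|}{2+\beta\varsigma}.$$

A maximal coupling of $P(x,\cdot)$ and $P(x',\cdot)$ gives

$$|Pg(x)-Pg(x')|\le[g]\,\big(2d(x,x')+\beta\rho\varsigma+2\beta b_0\big).$$

If $\varsigma\le R_0$, the last factor is at most $2-\vartheta_R+\beta\rho\varsigma$. If $\varsigma>R_0$, it is at most $2+\frac12\beta(1+\rho)\varsigma$. Hence $[Pg]\le\rho'[g]$, with $\rho'<1$ independent of $s$.

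Fix a point $x_0$. Iterating, and using (A.1) for the remaining fraction of time, we obtain

$$\|P_{t,s}g-P_{t,s}g(x_0)\|_\Gamma\le Ce^{-\gamma(t-s)}\|g\|_\Gamma.$$

*The functionals.* Applying $P_{t',t}$ to the last estimate gives

$$|P_{t',s}g(x_0)-P_{t,s}g(x_0)|\le Ce^{-\gamma(t-s)}\|g\|_\Gamma,\qquad t'\ge t.$$

Thus $\mu_s(g)=\lim_{t\to\infty}P_{t,s}g(x_0)$ exists and satisfies (2.7). It is positive and linear, $\mu_s(1)=1$, and $\mu_s(\Gamma)\le C$ by (A.1).

In particular, $\mu_{s+1}(\mathbf 1_{\{|v|\le R\}})\ge1/2$ for some $R$ independent of $s$. Since $\mu_s(g)=\mu_{s+1}(P_{s+1,s}g)$, the lower bound in (2.8) follows from (A.2). ∎

## Appendix B. Proof of Lemma 3.1

The converse follows from Itô's formula. For a Markovian solution, the function

$$G^i=f^i(\cdot,z^i)+\sum_kq^{ik}\big(e^{y^k-y^i}-1\big)-\lambda$$

is locally bounded. Fix a ball $O$, with exit time $\tau$, and fix $p>d$. Let $\chi\in W^{2,p}(O)$ solve $\mathcal L\chi=-G^i$ with zero boundary values [10, Chapter 9].

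Itô's formula holds for $W^{2,p}$ functions of $V$ [18, Section 2.10]. It shows that $(y^i-\chi)(V_{t\wedge\tau})$ is a bounded martingale. Hence

$$y^i(v)-\chi(v)=\mathbb E\big[y^i(V^v_\tau)\big],\qquad v\in O.$$

The right side is a classical solution of $\mathcal Lw=0$ in $O$. Thus $y^i\in W^{2,p}_{loc}$ and $\mathcal Ly^i=-G^i$ a.e.

Apply the same Itô formula to $y^i$ and compare the martingale parts. Since $V_t$ has a positive density, $z^i=\kappa^{tr}\nabla y^i$ a.e. So $G^i$ agrees a.e. with a locally Hölder function. Schauder theory gives $y^i\in C^2$ and $\mathcal H[y]=\lambda$. ∎
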